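\documentclass[a4paper,preprint,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Yb}{\bar Y}
\newcommand{\step}[2]{\medskip\noindent{\bf #1.} \underline{#2}\\}

\begin{document}

\title{Three-Component Dark Matter Systems:\\ Scaling Laws for the Relic Abundance and Line Signals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The coupled Boltzmann equations of a $Z_2\times Z_2'$ three-component dark matter (DM) system with semi-annihilations are solved asymptotically, for arbitrary $s$-wave annihilations and conversions. We prove that the relic abundance scales as $\sigma^{-\gamma}$ up to logarithms, where $\sigma$ is the overall size of the cross sections, and we obtain $\gamma$ in closed form in all cases. If only semi-annihilations act on the two lighter particles, $\gamma$ depends continuously on a ratio of two cross sections, and the dominant DM component changes at a critical value of this ratio. In this case we also determine the logarithmic factor and the two subdominant abundances, which we compare with published numerical solutions. Such a system emits two monochromatic lines of equal intensity. Their sum can be an order of magnitude above the signal of a one-component thermal relic, without any resonance.
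\end{abstract}

\maketitle

\section{Introduction}

Cosmological observations determine the density of dark matter (DM) at the percent level \cite{Planck}, but not the number of particle species that make it up. A stabilizing symmetry larger than $Z_2$ can leave several species, whose abundances are then coupled by conversions and semi-annihilations \cite{Hambye,DT,BP,BKPR}. Aoki, Duerr, Kubo and Takano \cite{ADKT} studied the three stable particles allowed by $Z_2\times Z_2'$. Integrating the Boltzmann equations for selected inputs, they found that the relic abundance responds strongly to these processes. With semi-annihilations alone, the required cross section varied by a factor of several hundred with the spectrum, and the dominant species changed with the ratios of the cross sections.

For one component, the relic abundance is known asymptotically in the limit of a large interaction rate \cite{KT,BS,MPU}. For multi-component systems with semi-annihilation, it was argued in Ref.~\cite{DT} that a solution of this kind is in general unavailable, and they continue to be treated numerically (see, for instance, Refs.~\cite{AKT,micro,NQY}). Some individual mechanisms are understood analytically. A single process whose other participants stay in equilibrium gives a power law with a mass-dependent exponent \cite{Roadmap}, the forbidden channels \cite{GS,DR} being an example. A heavy state in partial equilibrium can bounce, i.e., grow as the Universe cools \cite{Bounce}, and DM depletion can be catalyzed by a long-lived particle \cite{XZ}. The last two mechanisms can also enhance indirect signals.

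In this paper we solve the three-component system of Ref.~\cite{ADKT} in the limit of a large interaction rate, with all nine cross sections included. Bounce and catalysis occur simultaneously here, and they produce exponents that a single-process estimate does not give. One of these depends on a ratio of cross sections. Exponents of this type are familiar in chemical kinetics \cite{KBR}, but we know of no earlier derivation of one for a relic abundance.

In Sec.~II we write down the equations, state and prove the scaling laws, and compare them with the numerical results of Ref.~\cite{ADKT}. In Sec.~III we apply them to two models and derive the strength of the line signals. Sec.~IV contains our conclusions.

\section{The Boltzmann equation and three-component DM systems}

\subsection{The Boltzmann equation}

We consider stable particles $\chi_1,\chi_2,\chi_3$ with $m_1>m_2>m_3$ and $m_2+m_3>m_1$. The symbol $X$ denotes a light particle in the thermal bath. As in Sec.~II of Ref.~\cite{ADKT}, we assume kinetic equilibrium, a constant $g_*$ and temperature-independent cross sections:
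\begin{equation}
\langle\sigma(jk;iX)v\rangle=\kappa_i\sigma,\quad
\langle\sigma(ii;XX')v\rangle=s_i\sigma,\quad
\langle\sigma(ii;jj)v\rangle=c_{ij}\sigma\ \ (i<j).
\end{equation}
The three semi-annihilations are related by crossing, and we take all $\kappa_i>0$. The six numbers $s_i,c_{ij}\ge0$ are arbitrary. We define
\begin{gather}
x=m_1/T,\quad a_i=m_i/m_1,\quad \delta=a_2+a_3-1>0,\quad \rho=\kappa_2/\kappa_3,\nonumber\\
\lambda=0.264\,g_*^{1/2}M_{\rm PL}m_1\sigma,\quad L=\ln\lambda,\quad w=\lambda/x^2 .
\end{gather}
The equilibrium yields are $\Yb_i=0.145(g_i/g_*)(a_ix)^{3/2}e^{-a_ix}$, and $z_i=Y_i/\Yb_i$. With a prime for $d/dx$, the Boltzmann equations read
\begin{align}
Y_1'&=R_1-R_2-R_3-S_1-\Gamma_{12}-\Gamma_{13},\nonumber\\
Y_2'&=R_2-R_3-R_1-S_2+\Gamma_{12}-\Gamma_{23},\label{boltz}\\
Y_3'&=R_3-R_1-R_2-S_3+\Gamma_{13}+\Gamma_{23},\nonumber
\end{align}
where
\begin{equation}
R_i=\kappa_iwY_jY_k\Big(1-\frac{z_i}{z_jz_k}\Big),\quad
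S_i=s_iwY_i^2\Big(1-\frac1{z_i^2}\Big),\quad
\Gamma_{ij}=c_{ij}wY_i^2\Big(1-\frac{z_j^2}{z_i^2}\Big).
\end{equation}
We call the two terms of each rate its forward and inverse parts. The initial condition is $Y_i=\Yb_i$ at a fixed $x_0>0$. The yields stay positive, and $Y_T=\sum_iY_i$ obeys $Y_T'\le{\rm const}\cdot w(1+Y_T)$. Since $w$ is integrable, the yields are bounded and the limits $Y_i(\infty)$ exist.

We take $\lambda\to\infty$ with everything else fixed; at the weak scale $\lambda\sim10^{14}$--$10^{17}$. We write $A\lesssim B$ if $A/B$ is bounded independently of $\lambda$ and $x$, and $A\asymp B$ if also $B\lesssim A$. The letter $b$ stands for a small positive constant that may change from line to line. We define $x_f$ by
\begin{equation}
f\equiv w\Yb_1=1\ \ \text{at}\ x=x_f,\qquad\text{so that}\qquad e^{x_f}\asymp\lambda L^{-1/2}.
\end{equation}

\begin{table}[t]
\caption{The exponent $\gamma$ in Eq.~(\ref{law}). A plus sign means a nonzero value. The entries hold for any $s_1$, $c_{12}$ and $c_{13}$. The critical ratio is $\rho_c=(m_1-m_3)/(m_1-m_2)$, and $\gamma=1$ at $\rho=\rho_c$.}
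\label{classes}
\begin{tabular}{|c|ccc|c|c|}\hline
class&$s_2$&$s_3$&$c_{23}$&$\gamma$&dominant\\\hline\hline
(A), $\rho\le\rho_c$&0&0&0&$[m_3+\rho(m_1-m_2)]/m_1$&$\chi_3$\\\hline
(A), $\rho\ge\rho_c$&0&0&0&$[m_2+(m_1-m_3)/\rho]/m_1$&$\chi_2$\\\hline
(B)&$+$&0&0&$m_3/m_1$&$\chi_3$\\\hline
(B$'$)&0&$+$&0&$m_2/m_1$&$\chi_2$\\\hline
(C)&0&0&$+$&$\max\Big\{\dfrac{m_3}{m_1},\dfrac{m_2+m_3-m_1}{2m_2-m_1}\Big\}$&$\chi_3$\\\hline
(D)&$+$&0&$+$&$\max\Big\{\dfrac{m_3}{m_1},\dfrac{m_2+m_3-m_1}{2m_2-m_1},\dfrac{m_3}{2m_2-m_3}\Big\}$&$\chi_3$\\\hline
(E)&\multicolumn{3}{c|}{$s_3>0,\ s_2+c_{23}>0$}&1&--\\\hline
\end{tabular}
\end{table}

Our first result is
\begin{equation}
Y_T(\infty)=\lambda^{-\gamma}L^{O(1)},\label{law}
\end{equation}
with $\gamma$ given in Table~\ref{classes}. If $\gamma<1$, the species in the last column carries this abundance, and the other two yields are $\lesssim L^2/\lambda$. The exponents $m_3/m_1$, $m_2/m_1$ and $m_3/(2m_2-m_3)$ are of the single-process type of Ref.~\cite{Roadmap}. The others are not.

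Our second result sharpens Eq.~(\ref{law}) in class (A). For $\rho<\rho_c$,
\begin{gather}
Y_3(\infty)\asymp\lambda^{-\gamma}L^{(3+\gamma)/2-p},\label{major}\\
\kappa_2Y_1(\infty),\ \ \kappa_1Y_2(\infty)=\frac{p\,x_*}{2\lambda}\,[1+O(1/L)],\label{minor}
\end{gather}
where
\begin{equation}
x_*=\frac{\gamma x_f}{\delta},\qquad
p=\frac{2\kappa_2(\kappa_1+\kappa_2)}{2\kappa_2\kappa_3+(s_1+c_{13})\kappa_1}.\label{xp}
\end{equation}
For $\rho>\rho_c$ the labels 2 and 3 are exchanged.

The mechanism in class (A) is as follows. The reaction $\chi_2\chi_3\leftrightarrow\chi_1X$ is fast and maintains a small population of $\chi_1$. Together with $\chi_1\chi_3\to\chi_2X$ it removes two $\chi_3$'s, and together with $\chi_1\chi_2\to\chi_3X$ it removes two $\chi_2$'s. Both cycles use the same catalyst, so that $Y_3\propto Y_2^\rho$ until one of the two species runs out. The next three subsections prove Eqs.~(\ref{law})--(\ref{minor}).

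\subsection{Partial equilibrium}

The fast rate $R_1$ drops out of the equations for $U=Y_1+Y_3$ and $V=Y_1+Y_2$:
\begin{equation}
U'=-2R_2-S_3+\Gamma_{23}-S_1-\Gamma_{12},\qquad
V'=-2R_3-S_2-\Gamma_{23}-S_1-\Gamma_{13}.\label{UV}
\end{equation}
A hat will denote multiplication by $w$, as in $\hat U=wU$. We also use
\begin{equation}
P=\frac U{\Yb_3},\quad Q=\frac V{\Yb_2},\quad K=\frac{\Yb_2\Yb_3}{\Yb_1},\quad
r=\frac{z_1}{z_2z_3}=\frac{KY_1}{Y_2Y_3},\quad \epsilon=\frac{U+V}K .
\end{equation}
Let $x_1$ and $M$ be large constants, and let $x_e$ be the first $x>x_1$ at which $\min(\hat U,\hat V)=M$. We show that $x_f<x_e\lesssim L$, and that on $[x_1,x_e]$
\begin{gather}
\tfrac12\le r\le2,\qquad\epsilon\le\epsilon_0,\qquad P,Q\ge q_0,\label{H}\\
P,Q\lesssim1\ \ (x\le x_f),\qquad \hat Y_1\lesssim1\ \ (x\ge x_f),\label{up}\\
P\lesssim1\ \text{if}\ s_3>0,\qquad Q\lesssim1\ \text{if}\ s_2>0=c_{23},\qquad P\asymp Q\ \text{if}\ c_{23}>0.\label{lock}
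\end{gather}

To do so we assume Eq.~(\ref{H}), and for $c_{23}>0$ also $Q\ge q_1P$ and $V\le U$. We then check that none of these inequalities can be the first to fail. The constants are fixed in the following order: the small numbers $q_0$ and $q_1$, the large thresholds denoted by $N$, the small number $\epsilon_0$, and finally $x_1$ and $M$. In this subsection the implied constants do not depend on $\epsilon_0$, $x_1$ or $M$. Equation~(\ref{H}) gives $Y_1/Y_2,\,Y_1/Y_3\le2\epsilon$, and therefore
\begin{equation}
z_3=P[1+O(\epsilon)],\quad z_2=Q[1+O(\epsilon)],\quad
\hat Y_1\asymp fPQ,\quad \epsilon\asymp\hat Y_1/\hat U+\hat Y_1/\hat V.\label{rel}
\end{equation}

\step{1}{Initial interval}
The relative entropy ${\cal H}=\sum_i(Y_i\ln z_i-Y_i+\Yb_i)$ obeys
\begin{equation}
{\cal H}'=-\sum_iR_i\ln\frac{z_jz_k}{z_i}-\sum_iS_i\ln z_i-\sum_{i<j}\Gamma_{ij}\ln\frac{z_i}{z_j}+\sum_i(1-z_i)\Yb_i'.
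\end{equation}
The first three sums are non-negative and proportional to $\lambda$, and the first vanishes only at $z_1=z_2=z_3=1$. On any fixed small level set of ${\cal H}$, with $x\in[x_0,x_1]$, we thus have ${\cal H}'<0$ for large $\lambda$. Hence $z_i(x_1)\to1$, and our assumptions hold strictly at $x_1$.

\step{2}{Lower bounds}
Suppose that $P=q_0\le Q$. Then $S_3\le0$ and $z_3\le z_2+Y_1/\Yb_2$. The latter gives $-\Gamma_{23}\le2c_{23}wY_1\Yb_2z_3\le2c_{23}wY_1Y_3$. The ratio of the inverse to the forward part of $R_2$ is $1/(rz_3^2)$, so that
\begin{equation}
U'\ge wY_1Y_3\,\big(\kappa_2/q_0^2-2\kappa_2-s_1-c_{12}-2c_{23}\big)>0 .
\end{equation}
If $Q=q_0\le P$, then $z_2\le z_3+Y_1/\Yb_3$ gives $\Gamma_{23}\le2c_{23}wY_1Y_2$, and $V'>0$ in the same way. As the $\Yb_i$ decrease, $P,Q\ge q_0$ is preserved.

The inverse-to-forward ratios of $R_2$, $R_3$, $S_i$, $\Gamma_{12}$ and $\Gamma_{13}$ are $1/(rz_3^2)$, $1/(rz_2^2)$, $1/z_i^2$, $1/(rz_3)^2$ and $1/(rz_2)^2$. All of them are bounded, and Eq.~(\ref{UV}) becomes
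\begin{align}
(\ln U)'&=-\hat Y_1[2\kappa_2+O(\epsilon+P^{-2})]-s_3\hat U[1+O(\epsilon+P^{-2})]+\Gamma_{23}/U,\nonumber\\
(\ln V)'&=-\hat Y_1[2\kappa_3+O(\epsilon+Q^{-2})]-s_2\hat V[1+O(\epsilon+Q^{-2})]-\Gamma_{23}/V.\label{slow}
\end{align}
Now let $c_{23}>0$ and $Q=q_1P$. Then $P\ge q_0/q_1$ is large and $\Gamma_{23}<0$, so $U'<0$. Moreover $-\Gamma_{23}/V\gtrsim\hat V/q_1^2$ exceeds the other terms of $(\ln V)'$, which are $O(\hat V)$. Thus $Q/P$ increases, and $Q\ge q_1P$ is preserved.

\step{3}{The fast reaction}
We have $(\ln r)'=Y_1'/Y_1-Y_2'/Y_2-Y_3'/Y_3+K'/K$. Each rate other than $R_1$, divided by a yield that it changes, is $O(\hat U+\hat V)$. For $\Gamma_{23}$ this follows from $Q\ge q_1P$ and $V\le U$. Since $K'/K=O(1)$ and $\hat U+\hat V=\epsilon\hat K\ge1$,
\begin{equation}
(\ln r)'=\hat K\Big[\kappa_1\Big(\frac1r-1\Big)\Big(1+\frac{Y_1}{Y_2}+\frac{Y_1}{Y_3}\Big)+O(\epsilon)\Big].
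\end{equation}
This is positive at $r=1/2$ and negative at $r=2$.

\step{4}{Upper bounds}
First let $c_{23}=0$. For $P\ge N$, Eq.~(\ref{slow}) gives $U'<0$ and $(\ln P)'\le1-\kappa_2\hat Y_1-s_3\hat U/2$, and likewise for $Q$. Because $\hat U,\hat V\ge M$, Eq.~(\ref{lock}) follows. For $x\le x_f$ we have $f\ge1$ and $\hat Y_1\gtrsim P,Q$, so $P$ and $Q$ are bounded. For $x\ge x_f$ consider $q=f\max(P,N)\max(Q,N)\asymp\hat Y_1$. If $q>N^2$, then $P$ or $Q$ exceeds $N$, and $(\ln q)'\le2-\min(\kappa_2,\kappa_3)\hat Y_1$. Thus $q$ is bounded.

Next let $c_{23}>0$ and $s_3>0$. The box $P\le N$, $Q\le2N$ is then invariant. On the side $Q=2N$ we have $\Gamma_{23}/V\gtrsim\hat V\ge M$. On the side $P=N$ we have $\Gamma_{23}/U\lesssim(\Yb_2/\Yb_3)^2\hat U\ll s_3\hat U$, because $x_1$ is large. So $P,Q\asymp1$.

Finally let $c_{23}>0$ and $s_3=0$. At $Q=NP$ we have $(\ln Q)'\le1-c_{23}\hat V/2$ and $(\ln P)'\ge-O(\epsilon\hat V)$, so $P\asymp Q$. The conversion $\Gamma_{23}$ cancels in $W=U+V\asymp U$. With $Z=W/\Yb_3\asymp P$ and $\tilde f=w\Yb_2^2/\Yb_3$, we obtain
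\begin{equation}
(\ln W)'=-F,\qquad |F|\lesssim fZ^2+s_2\tilde fZ,\qquad F\asymp fZ^2+s_2\tilde fZ\ \ \text{for}\ Z\ge N.\label{W}
\end{equation}
This bounds $Z$ for $x\le x_f$, and it bounds $fZ^2\asymp\hat Y_1$ for $x\ge x_f$. In both cases with $c_{23}>0$ we have $V/U\asymp\Yb_2/\Yb_3\ll1$, so $V\le U$ is preserved.

\step{5}{The bound on $\epsilon$}
For $x\le x_f$, Eq.~(\ref{up}) gives $\epsilon\lesssim\Yb_1/\Yb_2+\Yb_1/\Yb_3$. For $x\ge x_f$, Eqs.~(\ref{up}) and (\ref{rel}) give $\epsilon\lesssim1/M$. Both bounds are below $\epsilon_0$ for large $x_1$ and $M$, which closes the argument. The lower bounds on $P$ and $Q$ imply $x_e>x_f$, and $\hat K\ge1$ implies $x_e\lesssim L$.

\subsection{Abundances at the end of partial equilibrium}

For $x_f\le x\lesssim L$ we have $w\asymp w(x_f)$ and $w\Yb_i\asymp e^{x_f-a_ix}$. If $c_{23}=0$, the equations are symmetric in the labels 2 and 3, and our arguments do not use $m_2>m_3$. We may therefore reduce class (B$'$) to (B), and assume $\rho\le\rho_c$ in class (A). With $\beta=1-\gamma$, we now show that in classes (A)--(D)
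\begin{equation}
\hat V(x_e)\asymp1,\qquad\hat U(x_e)=e^{\beta x_f}L^{O(1)},\label{end}
\end{equation}
and that the factor $L^{O(1)}$ is $\asymp1$ in class (A). In class (E), Eq.~(\ref{lock}) gives $P,Q\asymp1$, so that $\hat V(x_e)=M$ and $U/V\asymp\Yb_3/\Yb_2$. In this subsection $t=x-x_f$.

\step{1}{Class (A)}
Since $U$ decreases whenever $P\ge N$, we have $U\lesssim U(x_f)$, i.e., $P\lesssim e^{a_3t}$. Similarly $Q\lesssim e^{a_2t}$. Equation~(\ref{slow}) gives
\begin{equation}
(\ln fPQ)'=\delta-\frac7{2x}+O(\hat Y_1),
\end{equation}
so $\hat Y_1\asymp fPQ$ cannot become small. With Eq.~(\ref{up}) we obtain $\hat Y_1\asymp1$ and $PQ\asymp e^t$. Therefore $P\gtrsim e^{(1-a_2)t}$ and $Q\gtrsim e^{(1-a_3)t}$, and the integral of $P^{-2}+Q^{-2}$ over $[x_f,x_e]$ is bounded.

Equation~(\ref{slow}) now gives $(\ln\hat U)'\le-b+O(P^{-2})$ and $(\ln\hat V)'\le-b+O(Q^{-2})$. Integrating backward from $x_e$, we find $\hat U,\hat V\gtrsim e^{b(x_e-x)}$. Hence the integral of $\epsilon\asymp1/\hat U+1/\hat V$ is bounded as well. But
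\begin{equation}
(\ln U-\rho\ln V)'=O(\epsilon+P^{-2}+Q^{-2}),
\end{equation}
so $U/V^\rho$ changes only by a bounded factor. Its value at $x_f$ yields
\begin{equation}
\hat U\asymp e^{\beta x_f}\hat V^\rho,\qquad\beta=1-a_3-\rho(1-a_2)\ge0 .
\end{equation}
Together with $\min(\hat U,\hat V)=M$, this proves Eq.~(\ref{end}).

\step{2}{Class (B)}
Here $Q\asymp1$ and again $P\lesssim e^{a_3t}$, so $|(\ln U)'|\lesssim\hat Y_1\lesssim e^{-(1-a_3)t}$. Thus $U\asymp U(x_f)$, and Eq.~(\ref{end}) holds with $\beta=1-a_3$.

\step{3}{Classes (C) and (D)}
Define
\begin{equation}
Z_0=\max\big\{1,\ \min\big(f^{-1/2},1/(s_2\tilde f)\big)\big\},\qquad
W_0(x)=\min_{x_f\le x'\le x}\Yb_3(x')Z_0(x').
\end{equation}
We claim that $W_0/L\lesssim W\lesssim W_0$. If $Z/Z_0$ is a large constant, then $F$ in Eq.~(\ref{W}) exceeds the bounded logarithmic derivative of $\Yb_3Z_0$ in magnitude. Hence $Z\lesssim Z_0$. Since $W$ decreases for $Z\ge N$, we also have $W(x)\lesssim W(x')+\Yb_3(x')$ for $x'\le x$, and the upper bound follows.

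For the lower bound, note that $W\asymp W_0$ at $x_f$. Wherever $W<W_0/L$, we have $1\lesssim Z<Z_0/L$. This forces $Z_0>1$, and hence $|F|\lesssim1/L$. Such an interval has length $\lesssim L$, so $W$ changes on it by a bounded factor, while $W_0$ does not increase. This proves the claim.

Set $\xi=x/x_f$ and $d=a_2-a_3$. Then $\ln(w\Yb_3Z_0)=x_f\varphi(\xi)+O(1)$, where
\begin{equation}
\varphi=\max\{1-a_3\xi,\ \min(\varphi_1,\varphi_2)\},\qquad
\varphi_1=\tfrac12+(\tfrac12-a_3)\xi,\qquad\varphi_2=2d\,\xi,
\end{equation}
and $\varphi_2$ is omitted if $s_2=0$. So $\ln\hat U=x_f\psi(\xi)+O(\ln L)$, where $\psi(\xi)$ is the minimum of $\varphi$ on $[1,\xi]$. Since $\hat V\asymp e^{-dx}\hat U$, the point $x_e/x_f$ lies within $O(\ln L/L)$ of the unique root $\xi_0$ of $\psi(\xi)=d\,\xi$. As $\psi$ is non-increasing, Eq.~(\ref{end}) holds with
\begin{equation}
\beta=d\,\xi_0=\min_{\xi\ge1}\max\{\varphi,d\,\xi\}=\min_{i}\ \min_{\xi\ge1}\max\{1-a_3\xi,\ \varphi_i,\ d\,\xi\}.
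\end{equation}
For $i=1$ the minimum is $1-a_3$ if $a_3\le1/2$, and $d/(2a_2-1)$ otherwise. In either case it is the smaller of these two numbers. For $i=2$ the minimum is $2d/(2a_2-a_3)$ if $2a_2-a_3\le1$. If $2a_2-a_3>1$, both the minimum and this expression exceed $1-a_3$ and are irrelevant. This gives the entries (C) and (D) of Table~\ref{classes}.

\subsection{Late-time evolution}

From now on $t=x-x_e\ge0$, and a subscript $e$ denotes the value at $x_e$. We have $V_e\asymp1/w_e\asymp L^2/\lambda$ and $\int_{x_e}^\infty w\,dx\asymp Lw_e$. With $\theta=Y_1/V$, the equation for $V$ is exactly
\begin{align}
V'&=-wV^2\Lambda(\theta)+G,\label{Vlate}\\
\Lambda(\theta)&=2\kappa_3\theta(1-\theta)+(s_1+c_{13})\theta^2+(s_2+c_{23})(1-\theta)^2,\nonumber\\
G&=w\big[2\kappa_3\Yb_1\Yb_2z_3+s_1\Yb_1^2+s_2\Yb_2^2+(c_{13}\Yb_1^2+c_{23}\Yb_2^2)z_3^2\big].\nonumber
\end{align}

\step{1}{Upper bounds}
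At $x_e$ the inverse parts collected in $G$ are bounded by the forward parts, so $G_e\lesssim w_eV_e^2$. Each term of $G/w$ is a non-negative power of $Y_3$ times an exponentially decreasing function of $x$. As long as $U\lesssim U_e$, we therefore have
\begin{equation}
G\lesssim wV_e^2e^{-bt},\qquad V\lesssim V_e.\label{G}
\end{equation}
The gain terms of $U'$ from $R_2$, $S_1$ and $\Gamma_{12}$ each contain a factor $\Yb_1/\Yb_2$ and are $\lesssim U_ee^{-bx}$. For example, $w\Yb_1\Yb_3z_2=\hat Y_2\Yb_3\Yb_1/\Yb_2$. The gain $c_{23}wY_2^2$ integrates to $O(LV_e)$, and it is present only when $V_e/U_e\lesssim e^{-bL}$. The term $-S_3$ occurs only in class (E), where it is negative once $U\ge U_e+2\Yb_3(x_e)$. Hence $U\le2[U_e+2\Yb_3(x_e)]\asymp U_e$, and Eq.~(\ref{G}) holds for all $t$.

This gives $Y_T(\infty)\lesssim L^2/\lambda$ in class (A) at $\rho=\rho_c$. In class (E), $\Yb_3\lesssim V_e$ beyond some $x_2\asymp L$. There $U'\le-bwU^2$ whenever $U/V_e$ is large, which gives the same bound. Conversely, $Y_T'\ge-O(wY_T^2)$, integrated from $x_f$, gives $Y_T(\infty)\gtrsim L/\lambda$. This proves Eq.~(\ref{law}) for $\gamma=1$.

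\step{2}{Survival of the dominant component}
In the remaining cases $s_3=0$ and $V_e/U_e\lesssim e^{-bL}$. Equation~(\ref{Vlate}) implies $(1/V)'\le O(w)$, so that
\begin{equation}
V\gtrsim\frac{V_e}{1+\min(t,L)},\qquad\int\frac GV\,dx\lesssim1,\qquad\int\frac G{V^2}\,dx\lesssim w_e.\label{Vlow}
\end{equation}
Assume provisionally that $U\ge e^{-\sqrt L}U_e$. In $\theta'=(Y_1'-\theta V')/V$, the inverse part of $R_2$ contributes $O(wU_ee^{-bx})$. The rates other than $R_1$ and $R_2$ contribute $O(wLV_e)$. Both are exponentially small compared with $\hat U$, so that
\begin{align}
\theta'&=\hat U\big[\kappa_1-(\kappa_1+\kappa_2+\kappa_1K/U)\,\theta+O(e^{-bL})\big],\label{theta}\\
(\ln U)'&=-2\kappa_2\theta\hat V+{\cal E},\qquad\int|{\cal E}|\,dx=o(1).\label{Ulate}
\end{align}
Here ${\cal E}$ contains the gain terms estimated above divided by $U$, the inverse part of $\Gamma_{23}/U$, which is at most $G/U$, and terms of order $\hat V\,V/U$.

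Let $\theta_*=\kappa_1/(\kappa_1+\kappa_2)$. Since $\theta_e\le2\epsilon_0<\theta_*$, Eq.~(\ref{theta}) keeps $\theta\le\theta_*+o(1)$. Consequently $\theta\lesssim\Lambda(\theta)$, and Eqs.~(\ref{Vlate}) and (\ref{Vlow}) give
\begin{equation}
\int_{x_e}^x\theta\hat V\,dx\lesssim\int_{x_e}^x\Lambda\hat V\,dx=\ln(V_e/V)+O(1).
\end{equation}
Equation~(\ref{Ulate}) then yields
\begin{equation}
U\gtrsim U_e\,[1+\min(t,L)]^{-O(1)}.\label{Ulow}
\end{equation}
This improves the provisional assumption, which therefore always holds. Thus $U(\infty)=U_eL^{O(1)}$, and with Eq.~(\ref{end}) the proof of Eq.~(\ref{law}) is complete.

\step{3}{The refined law in class (A)}
At $x_e$ we have $\hat Y_1\asymp\hat V\asymp1$, and hence $K_e\asymp U_e$. This means $e^{x_f-\delta x_e}\asymp e^{\beta x_f}$, i.e., $x_e=x_*+O(1)$. Equation~(\ref{Ulow}) then gives $K/U\lesssim e^{-\delta t/2}$. For $t\le x_e$ the relaxation rate in Eq.~(\ref{theta}) is $\gtrsim\hat U\gg\delta$, and for $t\ge x_e$ we have $K/U\lesssim e^{-bL}$. So for all $t$,
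\begin{equation}
|\theta-\theta_*|\lesssim e^{-\delta t/2}+e^{-bL}.
\end{equation}
Integrating $(1/V)'=w\Lambda(\theta)-G/V^2$, we obtain
\begin{equation}
1/V(\infty)=\Lambda(\theta_*)\,\lambda/x_*+O(w_e).
\end{equation}
Since $p=2\kappa_2\theta_*/\Lambda(\theta_*)$, this is Eq.~(\ref{minor}). Finally,
\begin{equation}
(\ln U-p\ln V)'=O(\hat V|\theta-\theta_*|)+{\cal E}-pG/V
\end{equation}
has a bounded integral, and $V(\infty)\asymp V_e/L$. Therefore $U(\infty)\asymp U_eL^{-p}\asymp L^{2-p}e^{\beta x_f}/\lambda$, which is Eq.~(\ref{major}).

\subsection{Comparison with numerical solutions}

Tables I and II of Ref.~\cite{ADKT} list eight numerical solutions with semi-annihilations only. They belong to class (A), with $p=(\kappa_1+\kappa_2)/\kappa_3$ for $\rho<\rho_c$. In Table~\ref{compare} we compare them with Eq.~(\ref{minor}), which has no adjustable constant. We take $g_*=90$, $g_i=1$, $\kappa_3=1$ and $\Omega_ih^2=2.74\times10^8(m_i/{\rm GeV})Y_i(\infty)$.

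\begin{table}[t]
\caption{Equation~(\ref{minor}) and the numerical results quoted from Ref.~\cite{ADKT}, for $m_1=1000$ GeV. Masses are in GeV and cross sections in $10^{-9}\,{\rm GeV}^{-2}$. The fifth row has $\rho>\rho_c$.}
\label{compare}
\begin{tabular}{|cc|ccc||ccc|c|c|}\hline
$m_2$&$m_3$&$\kappa_1\sigma$&$\kappa_2\sigma$&$\kappa_3\sigma$&$\gamma$&$p$&$x_*$&$\Omega_1h^2$, Eq.~(\ref{minor})&$\Omega_1h^2$, Ref.~\cite{ADKT}\\\hline\hline
720&700&12.6&12.6&12.6&0.98&2&60&0.042&0.0433\\
940&700&417&417&417&0.76&2&34&0.00074&0.0007\\
600&550&42.3&42.3&42.3&0.95&2&169&0.036&0.0431\\
840&550&7900&7900&7900&0.71&2&58&0.00007&0.0001\\\hline
900&550&65&2000&55.5&0.91&0.06&55&0.00027&0.0003\\
900&550&600&145.2&110&0.68&6.8&42&0.0088&0.0067\\
900&550&1000&100.3&90&0.66&12.2&40&0.022&0.0121\\
900&550&2000&48.4&48&0.65&42.7&39&0.15&0.0325\\\hline
\end{tabular}
\end{table}

For $p\le2$ the two agree within 20\%, or within the quoted precision. The agreement deteriorates for large $p$, by a factor of almost five in the last row. There the factor $L^{-p}$ in Eq.~(\ref{major}) is not a small correction at these values of $\lambda$, and the asymptotic regime has not been reached. The relation $Y_1/Y_2=\kappa_1/\kappa_2$ holds nevertheless: in the last three rows it predicts $4.1$, $10.0$ and $41$, while the published abundances give $4.0$, $9.9$ and $42$.

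The trends reported in Ref.~\cite{ADKT} are also explained. For equal cross sections $\gamma=1-(m_2-m_3)/m_1$, so a larger splitting between the two lighter particles requires an exponentially larger $\sigma$. The fifth row is the only one with $\rho>\rho_c$, and it is the only one in which $\chi_2$ has the largest number density.

\section{Models with three dark matter particles}

\subsection{Relic abundance of dark matter}

The simplest realization of class (A) consists of three real scalars and a light scalar $X$ in the bath, with the interaction ${\cal L}=-g\,\chi_1\chi_2\chi_3X$. At order $g^2$ only the semi-annihilations occur, with the threshold cross sections
\begin{equation}
\kappa_i\sigma=\frac{g^2}{32\pi m_jm_k}\Big[1-\frac{m_i^2}{(m_j+m_k)^2}\Big].
\end{equation}
For $m_1:m_2:m_3=20:14:7$ we obtain $\rho=1.53$, $\gamma=0.81$ and $p=1.80$.

As a second example we take the extension of the radiative seesaw model \cite{Ma} proposed in Ref.~\cite{ADKT}. Its DM particles are the inert scalar $\eta^0_R$, a real singlet $\phi$ and a Majorana fermion $\chi$. The ordering $m_{\eta^0_R}>m_\phi>m_\chi$ was set aside there. For this ordering $\chi$ has no tree-level standard annihilation, while $\phi\phi\to{\rm SM}$ and $\phi\phi\to\chi\chi$ proceed in the $s$ wave. If we neglect coannihilations, as was done there, and keep the $s$-wave terms, the model belongs to class (D). For masses of $200$, $180$ and $140$ GeV we find $\gamma=3/4$, whereas the single-process exponents are $0.70$ and $0.64$.

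Table~\ref{classes} has two further consequences. In class (A) with $\rho<\rho_c$, changing $\rho$ by $\Delta\rho$ multiplies the abundance by $\lambda^{-(1-a_2)\Delta\rho}$, up to logarithms. For $\lambda=10^{15}$, $a_2=0.8$ and $\Delta\rho=1$, this factor is $10^{-3}$. Moreover, opening the annihilation $\chi_2\chi_2\to XX'$ moves this system to class (B) and \emph{increases} the abundance by $\lambda^{\rho(1-a_2)}$. The new channel removes the $\chi_2$ that is needed to produce the catalyst.

For small but nonzero $s_2$, $s_3$ and $c_{23}$, the rates at $x_f$ suggest that class (A) still applies if $s_2,c_{23}\ll e^{-(1-a_2)x_f}$ and $s_3\ll e^{-(1-a_3)x_f}$. This is an estimate and is not part of the proof.

\subsection{Indirect detection}

Consider class (A) with $\rho<\rho_c$, and a halo with the cosmic composition, $n_i={\cal N}Y_i(\infty)$. The process $\chi_i\chi_j\to\chi_kX$ emits $X$ with the energy
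\begin{equation}
E_{ij}=\frac{(m_i+m_j)^2-m_k^2}{2(m_i+m_j)} .
\end{equation}
The emission rates per volume at $E_{13}$ and $E_{23}$ are $\kappa_2\sigma n_1n_3$ and $\kappa_1\sigma n_2n_3$. By Eq.~(\ref{minor}) they are asymptotically equal, whatever the ratio $\kappa_1/\kappa_2$ is. The line at $E_{12}$ is suppressed by a power of $\lambda$. The total rate of the two strong lines is
\begin{equation}
\Phi=\frac\sigma\lambda\,{\cal N}^2\,Y_3(\infty)\,p\,x_*\,[1+O(1/L)].
\end{equation}

We compare this with a one-component relic of mass $m_3$ and the same yield, annihilating into pairs of $X$ with cross section $\sigma_W$. Its yield is $x_W/\lambda_W$ at leading order, where $\lambda_W=\lambda\sigma_W/\sigma$ and $a_3x_W=\ln\lambda_W+O(\ln L)$ \cite{KT,BS}. Equating the yields gives $x_W=\gamma L/a_3+O(\ln L)$. This relic emits $X$ at the rate $\Phi_W=\sigma_Wn^2=(\sigma/\lambda){\cal N}^2Y_3(\infty)x_W$. Using $x_*=\gamma x_f/\delta$, we arrive at
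\begin{equation}
\frac\Phi{\Phi_W}=\frac{p\,m_3}{m_2+m_3-m_1}\,\Big[1+O\Big(\frac{\ln L}L\Big)\Big].\label{boost}
\end{equation}
The overall cross section and the exponent $\gamma$ have both dropped out. For the scalar example above, the asymptotic enhancement is $12.6$. It arises because the two rare components are depleted only after $x_*$, and it needs neither a resonance nor a long-range force. If $X$ is a neutrino, the signal is a pair of equally strong neutrino lines.

A small $m_2+m_3-m_1$ gives a large enhancement, but it also makes $x_*$ large. A given model must therefore be checked for kinetic equilibrium down to $T=m_1/x_*$. Equation~(\ref{boost}) refers to the halo; we have not reconsidered the solar neutrino rates of Refs.~\cite{ADKT,AKT}.

\section{Conclusion}

We have determined how the relic abundance of a $Z_2\times Z_2'$ three-component system scales with the interaction strength, for any $s$-wave annihilations and conversions accompanying the semi-annihilations. The sensitivity found numerically in Ref.~\cite{ADKT} is described by the exponents of Table~\ref{classes}. The usual law $\Omega\propto1/\sigma$ holds, up to logarithms, only in class (E) and on the critical line of class (A).

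In class (A) the exponent depends on a ratio of cross sections, and we have also obtained the logarithmic factor and the subdominant abundances. The constant prefactor of the dominant abundance remains undetermined, so a precise fit to the observed density still requires a numerical integration. The line signal relative to a thermal relic, Eq.~(\ref{boost}), does not depend on this constant. Two lines of equal intensity above the thermal rate would be a signature of such a system.

\end{document}
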